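\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assu}[thm]{Assumption}

\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Alb}{\operatorname{Alb}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\ot}{\otimes}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\bB}{{\mathbb B}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\bL}{{\mathbb L}}
\newcommand{\bM}{{\mathbb M}}
\newcommand{\bN}{{\mathbb N}}
\newcommand{\bT}{{\mathbb T}}
\newcommand{\bV}{{\mathbb V}}
\newcommand{\bX}{{\mathbb X}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\wh}{\widehat}
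\newcommand{\wt}{\widetilde}

\title{Varieties with $\chi=1$ and $q=2\dim-2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We classify up to birational equivalence the complex projective varieties of
dimension $n\ge 3$ and maximal Albanese dimension with $\chi(\omega)=1$ and
irregularity $2n-2$. They are obtained by four constructions from theta
divisors and from curves and surfaces with $\chi=1$. Unlike those of
irregularity $2n$ and $2n-1$, they are not birationally bounded. The proof
combines generic vanishing with a study of the monodromy of the Albanese map.
\smallskip

\noindent 2020 Mathematics Subject Classification: 14J40, 14K12, 14F17.
\end{abstract}
\maketitle

\section{Introduction}
Let $X$ be a smooth projective variety of dimension $n$ whose Albanese map is
generically finite. Then $\chi(X):=\chi(\omega_X)\ge 0$ by \cite{GL1}, and $X$
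is of general type as soon as $\chi(X)\ge 1$. When $\chi(X)=1$ one has
$q(X)\le 2n$, and equality characterizes products of curves of genus $2$ (see
\cite{Be} for surfaces and \cite{HP2} in general). The case $q(X)=2n-1$ was
settled for surfaces in \cite{HP1} and \cite{Pi}, and in every dimension by
Jiang, Lahoz and Tirabassi \cite{JLT}. This paper deals with the next case,
$q(X)=2n-2$.

For $n=2$ these are the surfaces with $p_g=q=2$ of maximal Albanese dimension,
whose classification is not yet complete (see \cite{DJZ} and the references
there). They give examples in every dimension, by taking products with curves
of genus $2$, so a classification for $n\ge 3$ has to use them as building
blocks. We give such a classification in Theorem \ref{main}. The variety $X$ is
birational to a product of theta divisors, to a product as just described, to a
free $\Z_2$-quotient of a product, or to a bidouble cover of a product of
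curves. The last construction is a variant of the threefold with $\chi=0$ of
Ein and Lazarsfeld \cite{EL}. It shows that $2n-2$ is the largest irregularity
for which varieties with $\chi=1$ are unbounded (Corollary \ref{unbounded}).

The closest earlier work is \cite{JLT}, where it is also proved that a normal
subvariety of an abelian variety whose desingularization has $\chi=1$ is a
product of theta divisors. Here the Albanese image is not known in advance to be
normal, and it may be fibred by tori. We therefore work with the unique
constituent $\bM$ of the monodromy representation of the Albanese map that
contributes to $\chi(X)$. A component of the cohomological support locus of
$\bM$ gives a fibration of the Albanese image. The main step is to show that,
for a suitable component, the fibres are translates of a fixed theta divisor.
The variety $X$ is then recovered from $\bM$ by multiplying constituents in the
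function field. The use of a Fourier--Mukai transform of rank one goes back to
\cite{CH} and \cite{BLNP}, and Propositions \ref{excess} and \ref{pencil} are
versions with coefficients of arguments of \cite{HP2} and \cite{JLT}.
\bigskip

\paragraph{{\bf Notations and conventions}} The ground field is $\C$. The
invariants $p_g$, $q$, $\chi$ and the Albanese variety of a singular projective
variety $W$ are those of a desingularization $\wt W$. For an abelian variety $A$
we write $\wh A=\Pic^0(A)$. A {\em quotient} $A\to B$ always has connected
kernel, so that $\wh B\subset \wh A$. For a subvariety $W\subset A$, the identity
component of its stabilizer is $\St(W)$, and
\[
e(W):=2\dim W-\dim A .
\]
We say that $W$ {\em generates} $A$ if it lies in no translate of a proper
abelian subvariety. For a sheaf $\cF$ on $A$ we put
$V^i(\cF)=\{P\in\wh A\mid h^i(\cF\ot P)>0\}$. The sheaf is {\em M-regular} if
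$V^i(\cF)$ has codimension $>i$ for all $i>0$. A {\em local system on $W$} is a
complex local system on a dense Zariski open subset, which we shrink freely.
Torsion line bundles are identified with local systems of rank one with finite
monodromy.

\section{The classification theorem}
Our standing hypothesis is:
\begin{assu}\label{hyp}
$X$ is a smooth projective variety of dimension $n\ge 3$ and of maximal
Albanese dimension, with $\chi(X)=1$ and $q(X)=2n-2$.
\end{assu}

By a {\em theta divisor} we mean an irreducible theta divisor $\Theta$ in a
principally polarized abelian variety $J$ of dimension $\ge 2$. It has rational
singularities \cite{EL}, and consequently $\chi(\Theta)=1$ and
$\Alb(\Theta)=J$. A product $\Pi=\prod\Theta_i\subset\prod J_i$ has
\[
\chi(\Pi)=1,\qquad q(\Pi)=2\dim\Pi-e(\Pi),\qquad e(\Pi)=\sum(\dim J_i-2).
\]
Thus $e(\Pi)=0$ means that $\Pi$ is a product of curves of genus $2$. The
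desingularizations of the following $n$-dimensional varieties satisfy
Assumption \ref{hyp}.
\medskip

\noindent{\bf Example 1.} A product $\Pi$ of theta divisors with $e(\Pi)=2$.
Apart from curves of genus $2$, it has either one factor of dimension $3$ or two
factors of dimension $2$.
\medskip

\noindent{\bf Example 2.} A product $F\times\Pi$, where $e(\Pi)=0$ and $F$ is a
surface of maximal Albanese dimension with $p_g=q=2$.
\medskip

\noindent{\bf Example 3.} Let $F$ be a smooth variety of dimension
$m\in\{1,2\}$ with $\chi(F)=1$, and let $\iota$ be an involution such that
$F/\iota$ has maximal Albanese dimension and irregularity $m$. For $m=1$ this
is a curve of genus $2$ with an elliptic involution. Let $\Pi'\to\Pi$ be a
connected \'etale double cover of a product of theta divisors with
$e(\Pi)=2-m$. The diagonal action of $\Z_2$ on $F\times\Pi'$ is free, so the
quotient has $\chi=1$. Its irregularity is $m+q(\Pi)=2n-2$.
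\medskip

\noindent{\bf Example 4.} Let $V=E_1\times E_2\times\Pi$, where $E_1,E_2$ are
elliptic curves and $e(\Pi)=0$. Let $R_i$ be a reduced divisor of degree $2$ on
$E_i$, and let $\Delta$ be a reduced divisor on $\Pi$, possibly zero. For
$i=1,2$ let $V_i\to V$ be a double cover branched exactly on the pull-back of
$R_i+\Delta$. We require that $V_i$ is not pulled back from $E_i$, which is
automatic if $\Delta\ne0$. The example is $V_1\times_VV_2$. The two characters
of $\Z_2^2$ corresponding to the $V_i$ contribute $0$ to $\chi$, since each is
unramified along one of the elliptic curves. The third nontrivial character is
branched on $R_1+R_2$ and contributes $1$. By the K\"unneth formula none of the
three contributes to the irregularity, so $q=q(V)=2n-2$.
\medskip

These examples exhaust all the possibilities:
\begin{thm}\label{main}
A variety $X$ satisfies Assumption \ref{hyp} if and only if it is a smooth
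projective model of one of the varieties of Examples 1, 2, 3 and 4, of
dimension $n\ge3$.
\end{thm}

We first record two consequences.

\begin{cor}
The Albanese image of $X$ is the product of $n-2$ theta divisors and of an
abelian variety of dimension at most $2$. In particular $X$ has at least $n-4$
pencils of genus $2$.
\end{cor}
\begin{proof}
The first statement holds in each example. At most two of the theta divisors
have dimension $>1$.
\end{proof}

\begin{cor}\label{unbounded}
For every $n\ge3$ the varieties satisfying Assumption \ref{hyp} have unbounded
volume. Those which are not birational to a variety of Example 4 with
$\Delta\neq0$ form a birationally bounded family.
\end{cor}
\begin{proof}
Take $\Delta$ smooth in Example 4. The normalization of $V_1\times_VV_2$ is
singular only over $R_1\times R_2\times\Delta$, with transversal type
$\frac12(1,1,1)$. So it is terminal, and its volume is
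$4n(n-1)(K_\Pi+\frac12\Delta)^{n-2}$. The second statement follows from Theorem
\ref{main}, since principally polarized abelian varieties of given dimension and
minimal surfaces of general type with $\chi=1$ are bounded.
\end{proof}

The rest of the paper is the proof of Theorem \ref{main}. A {\em Koll\'ar
sheaf} on an abelian variety $A$ is a direct summand of $R^ig_*\omega_T\ot P$,
where $T$ is a smooth projective variety, $g\colon T\to A$ is a morphism and
$P\in\wh A$ is torsion. We need the following known properties.

\begin{thm}\label{facts}
Let $\cF\neq0$ be a Koll\'ar sheaf on $A$ with support $W$, and let
$p\colon A\to B$ be a quotient.
\begin{itemize}
\item[i)] $W$ is irreducible and $\cF$ is torsion free on $W$. Each
$R^jp_*\cF$ is a Koll\'ar sheaf, with support $p(W)$ if it is nonzero. It
vanishes for $j>\dim W-\dim p(W)$.
\item[ii)] The components of $V^i(\cF)$ are torsion translates of abelian
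subvarieties of codimension $\ge i$. In particular $\chi(\cF)\ge 0$. For a
general torsion point $P\in\wh A$ one has $R^jp_*(\cF\ot P)=0$ for $j>0$.
\item[iii)] If $\cF$ is not M-regular, it has a nonzero summand
$r^*\cF'\ot P$, where $P$ is torsion and $r$ is a quotient with nonzero kernel.
\item[iv)] If $\cF$ is M-regular, the Fourier--Mukai transform of its derived
dual is, up to shift, a torsion free sheaf $\wh\cF$ of rank $\chi(\cF)>0$. With
a suitable sign convention, the minimal free resolution of $\wh\cF$ at $P$ has
Betti numbers $h^i(\cF\ot P)$, and its linear part in the direction
$v\in H^1(\OO_A)$ is dual to the complex $(H^\bullet(\cF\ot P),\cup v)$.
\item[v)] Suppose that $\cF$ is a summand of $g_*\omega_T$ with $g$ generically
finite. If $v$ is not tangent to a component of $V^i(\cF)$ through $P$, then
$(H^\bullet(\cF\ot P),\cup v)$ is exact in degree $i$.
\end{itemize}
\end{thm}
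\begin{proof}
For i) see \cite{Ko1} and \cite{Ko2}, \S3. For ii) see \cite{GL1},
\cite{GL2}, \cite{Si}, \cite{Ha} and \cite{PPS}; the last assertion follows from
i) and generic vanishing on a general fibre of $p$. Statement iii) follows from
the decomposition theorem of \cite{CJ} and \cite{PPS}, which passes to summands
by the Krull--Schmidt theorem. For iv) see \cite{PP} and \cite{GL1}. By
\cite{GL2}, Corollary 3.3, the cohomology of
$(H^\bullet(\omega_T\ot P),\cup v)$ has the same dimension as the cohomology
at nearby points in the direction $v$. For each summand the former is at least
as large as the latter, so equality holds for each summand. This gives v).
\end{proof}

Let $g\colon T\to W\subset A$ be surjective of relative dimension $r$, with $T$
smooth and projective; the fibres may be disconnected. The local system
$R^rg_*\C$ on $W$ is a direct sum of irreducible complex variations of Hodge
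structure \cite{De}. The $(r,0)$-part of a summand $\bL$ determines a summand
$\omega_\bL$ of $g_*\omega_T$, which depends only on the variation $\bL$
(\cite{Ko2}, \cite{Sa}). We write $\chi(\bL)=\chi(\omega_\bL)$. All local
systems below are of this kind. Those with $r=0$ are the local systems with
finite monodromy, and for them $\omega_\bL$ has the same rank as $\bL$. If
$r=1$ and $\bL$ is irreducible and not unitary, then both Hodge types occur in
$\bL$. So $\omega_\bL$ is nonzero and depends only on the local system. If $\bN$
is a local system on a generically finite cover $\pi\colon Y\to W$, we write
$\chi(\bN)=\chi(\pi_*\bN)$.

Let $K\subset\St(W)$ be a nonzero abelian subvariety. An irreducible $\bL$ is
{\em degenerate along $K$} if $\bL\ot P$ is trivial on the general coset of $K$
in $W$, for some torsion $P\in\wh A$. For finite monodromy this is the same as
saying that $\bL$ is unramified on the general coset, or that all its branch
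divisors are $K$-invariant. Indeed an unramified restriction is a sum of
characters of $\pi_1(K)$, and these are all equal by irreducibility.

\begin{lem}\label{descent}
Let $\bL$ be an irreducible local system on $W\subset A$ with
$\omega_\bL\ne0$.
\begin{itemize}
\item[i)] Let $p\colon A\to B$ be a quotient and $d=\dim W-\dim p(W)$. If
$R^dp_*\omega_\bL\neq0$, then $\bL$ is pulled back from the Stein factorization
of $\wt W\to p(W)$.
\item[ii)] If $\bL$ is degenerate along some $K$, then $\chi(\bL)=0$. Otherwise
$\omega_\bL$ is M-regular and $\chi(\bL)>0$.
\end{itemize}
\end{lem}
\begin{proof}
i) By Theorem \ref{facts}, i), we have $H^d(\omega_{\bL|D})\neq0$ for a
component $D$ of the general fibre. This group is a Hodge component of the
intersection cohomology $IH^{2d}(D,\bL)$ (cf.\ \cite{Sa}), which is the space of
coinvariants of $\bL|_D$. After shrinking, the image of the fundamental group
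of $D$ is normal in that of $W$. Since $\bL$ is irreducible, it is trivial on
$D$.

ii) If $\bL$ is degenerate along $K$, then $\omega_\bL$ restricts on a general
coset to a sum of elements of $\Pic^0(K)$. So the direct image on $A/K$ of a
general torsion twist is zero, and $\chi(\bL)=0$. If $\omega_\bL$ is not
M-regular, apply i) to $\bL\ot P^{-1}$ and to the quotient $r$ of Theorem
\ref{facts}, iii): we find that $\bL$ is degenerate along $\ker r$.
\end{proof}

Let $\cF$ be an M-regular Koll\'ar sheaf with $\chi(\cF)=1$, whose support
$W\neq A$ generates $A$. Then $\wh\cF=L\ot\cI_Z$, where $L$ is a line bundle and
$Z$ is a subscheme of codimension $\ge2$ supported on $V^1(\cF)$. It is not
empty, because the transform of a line bundle is supported on a translate of an
abelian subvariety. Let $\wh B+Q$ be a component of $Z$, of codimension $c$,
with $Q$ torsion, and let $p\colon A\to B$ be the dual quotient. At a general
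point $P$ of this component $\cI_Z$ has projective dimension $c-1$. The Leray
spectral sequence and generic vanishing on $B$ give
\begin{equation}\label{hi}
h^i:=h^i(\cF\ot P)=\chi\big(R^ip_*(\cF\ot Q)\big),\qquad h^{c-1}>0 .
\end{equation}
So the general fibre of $W\to p(W)$ has dimension at least $c-1$. If
$\ker p\not\subset\St(W)$, it is a divisor in a coset of $\ker p$, and
\begin{equation}\label{drop}
e(W)=e(p(W))+c-2 .
\end{equation}

\begin{prop}\label{excess}
Suppose that $W$ generates $A$ and is the support of a Koll\'ar sheaf with
$\chi=1$. Then $e(W)\ge\dim\St(W)$. If equality holds and $W\neq A$, then $W$
dominates a curve of genus $\ge2$.
\end{prop}
\begin{proof}
By Theorem \ref{facts}, i) and ii), the hypotheses pass to the image of $W$ in
any quotient. We use induction on $\dim A$. Since
$e(W)=e(W/\St(W))+\dim\St(W)$, we may assume $\St(W)=0$ and $W\ne A$. Then the
sheaf is M-regular, and \eqref{drop} gives $e(W)\ge e(p(W))\ge0$. If $e(W)=0$,
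then $c=2$ and $e(p(W))=0$. Either $p(W)\neq B$ and induction applies, or $B=0$
and $W$ is a curve generating an abelian surface.
\end{proof}

The next two propositions concern pairs $(W,\bL)$ of the following kind.

\begin{assu}\label{pair}
$W\subsetneq A$ is a subvariety with $\Alb(W)=A$ and $e(W)\le2$, and $\bL$ is an
irreducible local system on $W$ with finite monodromy and $\chi(\bL)=1$. If
$\St(W)=0$, then $\bL$ is trivial.
\end{assu}

By Lemma \ref{descent} the discussion above applies to $\cF=\omega_\bL$. We say
that the pair {\em splits} if
\[
A=J\times A',\qquad W=\Theta\times W',\qquad \bL=\epsilon\boxtimes\bL',
\]
where $\Theta\subset J$ is a theta divisor and $\epsilon\in\wh J$ is torsion.
In this case either $W'=A'$, or $(W',\bL')$ again satisfies Assumption
\ref{pair}.

\begin{prop}\label{pencil}
If $W$ dominates a curve of genus $\ge2$, then the pair splits.
\end{prop}
\begin{proof}
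Let $\wt W\to C$ be a fibration with $g(C)\ge2$, and let $r\colon A\to J$ be the
induced quotient onto the Jacobian of $C$. For a general torsion $P$ we have
$r_*(\omega_\bL\ot P)=\omega_C\ot\cH$, with $\cH$ nef by \cite{Fu}, and the
higher direct images vanish. Hence
\[
1=\deg\cH+(g(C)-1)\operatorname{rk}\cH .
\]
So $g(C)=2$ and $\cH$ is a line bundle of degree $0$. It follows that the coset
$P+\wh J$ meets $V^1(\omega_\bL)$ in exactly one point. Therefore $Z$ has a
component $\wh B+Q$ that maps isomorphically onto $\wh A/\wh J$, and
$A=J\times B$. By \eqref{hi} the fibres of $p\colon W\to B$ have positive
dimension, so the inclusion $W\subset C\times p(W)$ is an equality. By Lemma
\ref{descent}, i), $\bL\ot Q$ is pulled back from $p(W)$.
\end{proof}

In the remaining case we use two characterizations of theta divisors.

\begin{thm}\label{theta}
Let $D$ be a smooth projective variety of maximal Albanese dimension. In each
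of the following cases the Albanese map is birational onto a theta divisor:
\begin{itemize}
\item[i)] $D$ is a surface of general type with $p_g=q=3$ and no pencil of
genus $\ge2$;
\item[ii)] $\chi(D)=1$, $q(D)>\dim D$ and $V^i(\omega_D)$ is finite for $i>0$.
\end{itemize}
\end{thm}
\begin{proof}
See \cite{HP1}, Theorem 2.2, or \cite{Pi} for i), and \cite{BLNP}, Proposition
3.1, for ii).
\end{proof}

\begin{prop}\label{nopencil}
If $W$ dominates no curve of genus $\ge2$, then the pair splits.
\end{prop}
\begin{proof}
Notice that for every quotient of $A$ onto an elliptic curve $E$, the map
$\wt W\to E$ has connected fibres: its Stein factorization has genus $1$, and
$A=\Alb(W)$.

Choose a component $\wh B+Q$ of $Z$ of minimal codimension $c$. Put
$K=\ker p$, $W_B=p(W)$ and $B_0=\St(W_B)$. By Proposition \ref{excess} we have
$\dim\St(W)\le1$, so \eqref{drop} holds and $0\le e(W_B)\le4-c$. We apply
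Proposition \ref{excess} to $W_B$. If $c=4$, then $B=0$, the scheme $Z$ is
finite, and $\bL\ot Q$ is trivial by Lemma \ref{descent}, i). So $W$ is a theta
divisor by Theorem \ref{theta}, ii). From now on $c\in\{2,3\}$, and one of the
following holds:
\begin{itemize}
\item[a)] $B_0=0$;
\item[b)] $c=2$ and $\dim B_0=1$;
\item[c)] $c=2$ and $W_B=B$ is a surface;
\item[d)] $c=3$ and $W_B=B$ is an elliptic curve.
\end{itemize}

\smallskip
\noindent{\em Step 1: the variable part of the fibration has $\chi=0$.} Let
$\wt W\stackrel{h}{\to}Y\stackrel{\pi}{\to}W_B$ be a smooth model of the Stein
factorization, and let $D_y\subset A$ be the image of a general fibre of $h$. It
is a divisor in a coset of $K$. By \eqref{hi} and Lemma \ref{descent}, i),
$\bL\ot Q=h^*\bN$ for a local system $\bN$ on $Y$ with finite monodromy. No
nonzero abelian subvariety stabilizes $D_y$, since $\bL$ would be degenerate
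along it. So $D_y$ is ample in its coset and $\chi(D_y)\ge1$. Moreover
$K\cap\St(W)$ is finite.

Write $R^{c-1}h_*\C$ as the sum of the constant variation coming from
$H^{c-1}(K)$ and of its orthogonal complement $\bV$. The $(c-1,0)$-part of the
former has dimension $c$, because $D_y$ is ample. Hence
\[
R^{c-1}p_*(\omega_\bL\ot Q)=\cN,\qquad
p_*(\omega_\bL\ot Q)=\cN^{\oplus c}\oplus\cG,
\]
where $\cN=\omega_{\pi_*\bN}$ and $\cG=\omega_{\pi_*(\bN\ot\bV)}$. In the
notation of \eqref{hi}, $h^0=c\,h^{c-1}+\chi(\cG)$. We claim that
\begin{equation}\label{chi0}
\chi(\cN)=1,\qquad\chi(\cG)=0 .
\end{equation}
For $c=2$ this follows from $h^0-h^1=1$. For $c=3$, choose a complement to the
tangent space of $\wh B$. On its projectivization, Theorem \ref{facts}, v) gives
an exact sequence
\[
\OO_{\mathbb P^2}(-1)^{h^0}\to\OO_{\mathbb P^2}^{h^1}\to
\OO_{\mathbb P^2}(1)^{h^2}\to0 .
\]
The kernel on the left is a line bundle, so Chern characters give
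$u^2=u+2h^2$, where $u=h^0-h^2$. Since $u\ge2h^2\ge2$, we get $h^2=1$ and
$h^0=3$. This proves \eqref{chi0}. Still for $c=3$, we see that $Z$ is a
complete intersection at a general point of $\wh B+Q$. Its Koszul complex is the
minimal resolution, and the surjectivity of the last map above says that the
three equations have independent differentials. So $Z$ is generically reduced
along $\wh B+Q$.

\smallskip
\noindent{\em Step 2: if $\cG=0$, the pair splits.} In this case $p_g(D_y)=c$.
If $c=2$, then $D_y$ has genus $2$. If $c=3$, then $q(D_y)=3$ because
$\chi(D_y)\ge1$; and $D_y$ has no pencil of genus $\ge 2$, since it is ample in
a coset of $K$ and $\Alb(D_y)\to K$ is an isogeny. By Theorem \ref{theta}, i), in
both cases $D_y$ is a translate of the birational image of a theta divisor
$\Theta\subset J$ under an isogeny $J\to K$. There are countably many such
divisors up to translation, so the general $D_y$ are translates of a fixed $D$.
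The finite stabilizer of $D$ acts freely on an equivariant desingularization,
which has $\chi=1$, so it is trivial. Thus $D_y=D+\phi(y)$ for a rational map
$\phi\colon Y\dashrightarrow A$, and $W$ is birational over $Y$ to
$\Theta\times Y$. As $A=\Alb(W)$, we get $A=J\times\Alb(Y)$ and
$W=\Theta\times W'$ with $W'$ birational to $Y$. Finally
$\bL=Q^{-1}\ot h^*\bN$ is an exterior product.

\smallskip
\noindent{\em Step 3: a criterion for $\cG=0$.} Let $B_1\subset B_0$ be an
abelian subvariety, and let $Y_1\subset Y$ be a component of the preimage of a
general coset of $B_1$. We call the family {\em constant along $B_1$} if the
$D_y$, for general $y\in Y_1$, are translates of each other. In that case they
define a morphism $Y_1\to A/\Lambda$, where $\Lambda\subset K$ is the finite
stabilizer of the general $D_y$. The family becomes a product on the \'etale
cover $Y_1\times_{A/\Lambda}A$. So $\bV|_{Y_1}$ is a sum of unramified torsion
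characters, and the invariant part $\bV^\Lambda$ is trivial on $Y_1$.

{\em If the family is constant along $B_0$, then $\cG=0$.} Indeed, on a general
coset $\Gamma$ of $B_0$ we then have
\[
\chi(\cG|_\Gamma)=(p_g(D_y)-c)\,\chi(\cN|_\Gamma).
\]
Here $\chi(\cN|_\Gamma)>0$, since $\chi(\cN)>0$. On the other hand, by
\eqref{chi0} and Lemma \ref{descent}, every constituent that contributes to
$\cG$ is degenerate along an abelian subvariety of $B_0$. So
$\chi(\cG|_\Gamma)=0$ and $p_g(D_y)=c$. This settles case a). It also settles
case d) when $\St(W)\ne0$, because then $\St(W)$ maps onto $B$.

For $c=2$, the family is constant along $B_1$ as soon as $\bV|_{Y_1}$ is
unitary. For then the periods of the curves are constant, the curves are
birational by Torelli's theorem, and a curve has only countably many maps to $K$
up to translation. In case b) every non-unitary constituent of
$\pi_*(\bN\ot\bV)$ is degenerate along $B_0$, by \eqref{chi0}. So the family is
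constant along $B_0$, and $\cG=0$.

\smallskip
\noindent{\em Step 4: case c).} We first prove the following statement.

\smallskip
$(*)$ {\em Let $\bF$ be an irreducible non-unitary local system of weight one
on $B$, degenerate along an elliptic curve $B_1$. Then
$\chi(\bN\ot\pi^*\bF)>0$.}
\smallskip

Choose a constituent $\bN_1$ of $\pi_*\bN$ with $\chi(\bN_1)>0$, and a
constituent $\bX$ of $\bN_1\ot\bF$. Then $\bF\subset\bX\ot\bN_1^\vee$ and
$\bN_1\subset\bX\ot\bF^\vee$. The first inclusion shows that $\bX$ is not
unitary, and the second that it is not degenerate along $B_1$. If $\bX$ were
degenerate along another elliptic curve $B_2$, then $\bF$ would have finite
monodromy on the cosets of $B_2$. These cover $B/B_1$, from which $\bF$ is
pulled back up to a torsion twist, so $\bF$ would have finite monodromy. Hence
$\chi(\bX)>0$ by Lemma \ref{descent}, and $(*)$ follows.

By Step 3 it is enough to show that the family is constant along $B$. Assume it
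is not. Then the curves $D_y/\Lambda$ are not translates of each other either,
so $\bV^\Lambda$ is not unitary.

Suppose that the family is constant along an elliptic curve $B_1$. Then
$\bV^\Lambda$ is trivial on the general fibre of $Y\to B/B_1$, which is
connected, so it is pulled back from $B/B_1$. Thus $\bV$ contains $\pi^*\bF$ for
some $\bF$ as in $(*)$, which contradicts $\chi(\cG)=0$.

So the family is not constant along any elliptic curve. In particular
$\St(W)=0$. Hence $\bL$ is trivial, and $\bN$ has rank one with $h^*\bN=Q$. Each
non-unitary constituent of $\pi_*(\bN\ot\bV)$ is degenerate along an elliptic
curve, and by Step 3 at least two different curves $B_1,B_2$ occur. Let
$\bF_1,\bF_2$ be corresponding constituents. The maps $Y\to B/B_i$ have
connected fibres, so $\pi^*\bF_1$ and $\pi^*\bF_2$ are irreducible. They are not
isomorphic, since only the first is unitary over the cosets of $B_1$. By
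Frobenius reciprocity both occur in $\bN\ot\bV$. Now $(*)$ gives
$\chi(\bN^{\ot2}\ot\bV)\ge2$. But pushing forward
$\omega_{\wt W}\ot Q^{\ot 2}$ to $B$ we obtain
\[
1=\chi(\omega_{\wt W}\ot Q^{\ot2})=\chi(\bN^{\ot2})+\chi(\bN^{\ot2}\ot\bV),
\]
a contradiction.

\smallskip
\noindent{\em Step 5: case d) with $\St(W)=0$.} Here $\bL$ is trivial, $W$ is a
threefold, $\dim A=4$ and $\dim Z=1$. The origin does not lie on $\wh B+Q$,
because $R^2p_*\omega_{\wt W}=\OO_B$ whereas $\deg\cN=1$. Suppose $\cG\ne0$. By
\eqref{chi0} and Theorem \ref{facts}, iii), $\cG$ has a summand in $\Pic^0(B)$.
So there is $P\in\wh B+Q$ with
\begin{equation}\label{four}
h^0(\omega_{\wt W}\ot P)\ge4 .
\end{equation}

Assume that a second component $\wh B'+Q'$ of $Z$ passes through $P$. Let
$\sigma,\sigma'$ be nonzero $1$-forms on $\wt W$ pulled back from $B$ and $B'$.
We have $\sigma\wedge\sigma'\ne0$, since otherwise the image of $W$ in
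$B\times B'$ would be a curve of genus $\ge2$. For general $P_1\in\wh B+Q$,
Serre duality and \eqref{hi} give $H^1(\wt W,P_1^{-1})\ne0$. Cup product with a
tangent vector of $\wh B$ kills this group, because the dimensions of the
cohomology groups are constant along $\wh B+Q$ near $P_1$. By conjugation we
obtain a nonzero $\beta\in H^0(\Omega^1_{\wt W}\ot P_1)$ with
$\beta\wedge\sigma=0$. Likewise a general $P_2\in\wh B'+Q'$ gives a nonzero
$\beta'$ with $\beta'\wedge\sigma'=0$. Then $\beta\wedge\beta'\neq0$, so
$h^1(\omega_{\wt W}\ot P_1\ot P_2)>0$. This contradicts $\dim Z=1$.

So $\wh B+Q$ is the only component of $Z$ through $P$, and it is generically
reduced by Step 1. Since $P\neq0$ we have $h^3(\omega_{\wt W}\ot P)=0$. Thus
$\OO_Z$ has projective dimension at most $3$ at $P$, and $P$ is not an embedded
point. Therefore $Z$ is a smooth curve near $P$, and $\cI_Z$ has three
generators there. This contradicts \eqref{four}.
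\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have seen that the examples satisfy Assumption \ref{hyp}. Conversely, let
$a\colon X\to A$ be the Albanese map, $W=a(X)$ and $A_0=\St(W)$. Then
$\Alb(W)=A$ and $e(W)=2$. Let $\bA=a_*\C$ be the permutation local system on $W$,
so that $\omega_\bA=a_*\omega_X$. As $\chi(X)=1$, Lemma \ref{descent} shows that
$\bA$ has exactly one non-degenerate constituent $\bM$. It has multiplicity one,
and $\chi(\bM)=1$. If $A_0=0$, no constituent is degenerate; then $\bA=\bM$ is
trivial and $a$ is birational onto $W$.

In all cases $(W,\bM)$ satisfies Assumption \ref{pair}. Applying Propositions
\ref{pencil} and \ref{nopencil} repeatedly, we get
\[
W=A_0\times\Pi,\qquad\bM=\bM_0\boxtimes\epsilon,\qquad\dim A_0+e(\Pi)=2,
\]
where $\Pi$ is a product of theta divisors and $\epsilon$ is an unramified
character on $\Pi$. Since $\bA$ is self-dual, so is $\bM$; hence $\epsilon^2=1$.
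If $A_0=0$ we have Example 1. Assume from now on that $A_0\neq0$.

The local system $\bA$ is an algebra. Since the monodromy is transitive, a
nonzero subsystem contains an element that is nonzero on any given sheet. So the
product of two nonzero subsystems is nonzero. We make two observations.

\smallskip
(I) {\em A constituent $\tau$ that is degenerate along $A_0$ is trivial.} Indeed
$\tau=P\boxtimes\tau'$ with $P\in\wh A_0$. Then $\tau\ot\bM$ is irreducible and
non-degenerate, and it embeds in $\bA$ by multiplication. So it is isomorphic to
$\bM$, and $\tau'$ is trivial. Now $P$ is a point of $\wh A$ whose pull-back to
$X$ is trivial, hence $P=0$.

\smallskip
(II) {\em If $\tau,\tau'\subset\bA$ are nontrivial constituents, degenerate along
distinct elliptic curves $K,K'\subset A_0$, then $\tau\cdot\tau'=\bM$.} By (I),
$\tau$ has a branch divisor that is invariant under $K$ but not under $A_0$. It
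is not $K'$-invariant, so $\tau'$ is unramified along it. Hence every
constituent of $\tau\ot\tau'$ is ramified along it. The same holds with the roles
of $\tau$ and $\tau'$ exchanged. So all the constituents of $\tau\ot\tau'$ are
non-degenerate, and (II) follows.
\smallskip

Let $\bB\subset\bA$ be the subalgebra generated by $\bM$, and suppose first that
$\bB=\bA$. By (I) this is always the case if $\dim A_0=1$. Then $\bA$ is a local
system on $U\times\Pi$ for an open set $U\subset A_0$, and $\pi_1(\Pi)$ acts on
the sheets through $\epsilon$. By (I), $\pi_1(U)$ acts transitively, so it
defines a connected generically finite cover $F\to A_0$. If $\epsilon$ is
trivial, $X$ is birational to $F\times\Pi$. Then $\chi(F)=1$ and
$q(F)=\dim F$, so $F$ is a surface and we have Example 2. Otherwise $X$ is
birational to $(F\times\Pi')/\Z_2$, where $\Pi'\to\Pi$ is the \'etale double
cover given by $\epsilon$, and $\Z_2$ acts on a smooth model $F$ by an
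involution $\iota$ over $A_0$. Comparing invariants gives $\chi(F)=1$ and
$q(F/\iota)=\dim F$. This is Example 3.

Suppose now that $\bB\neq\bA$, so that $\dim A_0=2$ and $e(\Pi)=0$. The kernel
$\bT$ of the trace $\bA\to\bB$ is a nonzero $\bB$-module, which contains neither
$\bM$ nor the trivial constituent. So $\bT=\bigoplus\bT_K$, where $\bT_K$ is the
sum of the constituents degenerate along the elliptic curve $K\subset A_0$.
Choose $K$ with $\bT_K\ne0$. If $\bT=\bT_K$, multiplication would embed $\bM$ in
$\operatorname{End}(\bT_K)$, and $\bM$ would be degenerate. Hence
$\bT_{K'}\neq0$ for some $K'\ne K$, and $\bT_K\cdot\bT_{K'}=\bM$ by (II).

All the constituents of $\bT_K\cdot\bT_K$ are degenerate along $K$. If one of
them, say $\tau$, were nontrivial, then (II) would give
\[
\bM=\tau\cdot\bT_{K'}\subset\bT_K\cdot\bT_K\cdot\bT_{K'}=\bT_K\cdot\bM\subset\bT,
\]
which is absurd. So $\bT_K\cdot\bT_K=\C$, and $\bT_K$ is a quadratic character
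$\rho$. In the same way $\bT_{K'}$ is a quadratic character $\rho'$, and
$\bM=\rho\rho'$. By (II), any nontrivial degenerate constituent $\tau$ satisfies
$\tau\rho=\bM$ or $\tau\rho'=\bM$. Therefore
\[
\bA=\C\oplus\rho\oplus\rho'\oplus\rho\rho',
\]
and $X$ is birational to a bidouble cover of $A_0\times\Pi$.

It remains to find the branch divisors. Those of the form $A_0\times\Delta$ are
the same for $\rho$ and $\rho'$, because $\bM=\bM_0\boxtimes\epsilon$ has none.
Any other branch divisor of $\rho$ is not $K'$-invariant, so it is a branch
divisor of $\bM$. Hence it is the product of a coset of $K$ with $\Pi$. The class
of $K$ is primitive, so the number of these cosets is even, say $2s>0$. Similarly
$\rho'$ is branched on $2s'>0$ cosets of $K'$. The branch curve of $\bM_0$ is the
union of all these cosets and has only nodes, so
\[
1=\chi(\bM_0)=ss'\,(K\cdot K').
\]
Thus $s=s'=1$ and $A_0=E_1\times E_2$, with $E_1=A_0/K$ and $E_2=A_0/K'$.
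Neither $\rho$ nor $\rho'$ is pulled back from one of the $E_i$, since this would
give $q(X)>\dim A$. So $X$ is birational to a variety of Example 4.
\end{proof}

\end{document}
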